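# Markov chain approximations to the exit problem of an arbitrary Lévy process

Claude

*Autonomous unpublished manuscript*

**Abstract.** To every real Lévy process and every mesh $h$ we attach an explicit compound Poisson process on $h\mathbb Z$. Its exit problem from an interval is solved by two families of scale functions, which obey a finite recursion with nonnegative coefficients. We prove that the resulting exit probabilities and Green measures, integrated over any interval of starting points, have error at most $Ch\log(1/h)$. Jumps of both signs are allowed, nothing is assumed about the Lévy triplet, and $C$ is absolute. The bound is sharp, and no approximation that is constant on the cells of the mesh can beat order $h$. For wide classes of processes the logarithm disappears and the rate $h$ also holds pointwise.

## 1. Introduction

When a Lévy process has no positive jumps, its exit from an interval is described by scale functions [3, Ch. VII], [15]. Mijatović, Vidmar and Jacka [19] showed how to compute these from the triplet: replace the process by a skip-free chain on $h\mathbb Z$ and run a recursion in nonnegative arithmetic. Their rate is $h^{2-\epsilon}$ when the small jumps have index $\epsilon\in(1,2)$. Their analysis rests on an explicit Laplace transform, which is not available once there are jumps of both signs.

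This paper carries out the same programme for all real Lévy processes, with a rate that does not depend on the process.

Let $X\not\equiv0$ be a Lévy process with Gaussian variance $\sigma^2$ and Lévy measure $\Pi$. Let $\mu(\rho)$ be its drift relative to the cut-off $y1_{|y|\le\rho}$, and put
$$V(\rho)=\sigma^2+\int_{|y|\le\rho}y^2\,\Pi(dy),\qquad \bar\Pi(\rho)=\Pi(|y|>\rho).$$
Fix $D=(0,a)$ and $h=a/N$, with $N\in\mathbb N$.

Large jumps will be rounded at random to a neighbouring lattice point, keeping their mean. Rounding a jump $y$ adds the variance $\eta(y)=h^2\{y/h\}(1-\{y/h\})$, where braces denote the fractional part. Realising a drift $b$ on the lattice costs a variance of at least $h|b|$. We pay for both with the variance of the small jumps.

For a splitting $\Pi=\Pi_0+\Pi_1$ into small and large jumps, write
$$v=\sigma^2+\int y^2\,\Pi_0(dy),\qquad b=\mu(a)-\int_{|y|\le a}y\,\Pi_1(dy),\qquad \eta=\int\eta(y)\,\Pi_1(dy).$$
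Start from $\Pi_0=\Pi|_{[-h,h]}$ and choose the splitting, together with a radius $r\in[h,a]$, as follows.

* **Case I.** If $v\ge\eta+h|b|$, keep this splitting and set $r=h$.
* **Case II.** Otherwise move mass continuously from $\Pi_1$ to $\Pi_0$, in increasing order of $|y|\le a$, splitting atoms proportionally. Stop when first $v=\eta+h|b|$, and let $r$ be the modulus reached.
* **Case III.** If equality never occurs, take $\Pi_0=\Pi|_{[-a,a]}$ and $r=a$.

Put $m=\max(v,\eta+h|b|)$. The chain $X^h$ jumps by $kh$, $k\ne0$, at rate
$$c_k=\int(1-|y/h-k|)^+\,\Pi_1(dy)+1_{\{|k|=1\}}\frac{m-\eta+khb}{2h^2}\ \ge0.\tag{1.1}$$

For $q\ge0$ its two families of scale functions are computed from $W_0^\pm(0)=1$ and $W_n^\pm(-1)=0$ by
$$\begin{gathered}d_n=\sum_{i=0}^nW_n^+(i)\Big(q+\sum_{k>i}c_k+\sum_{k<i-n}c_k\Big),\qquad \beta_n^\pm=\frac1{d_n}\sum_{i=0}^nW_n^\pm(i)\,c_{\pm(i+1)},\\ W_{n+1}^\pm(i)=W_n^\pm(i-1)+\beta_n^\pm W_n^\mp(n-i),\qquad 0\le i\le n+1.\end{gathered}\tag{1.2}$$
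Section 3 shows that these solve the exit problem of $X^h$ in $O(N^2)$ operations, without subtraction.

### 1.1. Overview of main results

Let $\tau$ be the exit time of $X$ from $D$. For $q\ge0$ and $T\in(0,\infty]$ define
$$G^{q,T}f(x)=\mathsf E_x\!\int_0^{\tau\wedge T}\!e^{-qt}f(X_t)\,dt,\quad H^q\varphi(x)=\mathsf E_x[e^{-q\tau}\varphi(X_\tau)],\quad P_tf(x)=\mathsf E_x[f(X_t);t<\tau].$$
A subscript $h$ denotes the same quantity for $X^h$, started uniformly in the cell $(jh,(j+1)h]$ that contains $x$. A smooth $\varphi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[a,\infty)$ gives the discounted probability of exit upwards.

Let $\|f\|_{BV}$ be the total variation of $f1_D$ on $\mathbb R$, and let $\|\varphi\|_3=\sum_{j=0}^3a^j\|\varphi^{(j)}\|_\infty$ for $\varphi\in C^3_b(\mathbb R)$. Put
$$\|w\|_*=\sup_{I\subset D\text{ interval}}\Big|\int_Iw(x)\,dx\Big|,\qquad Q=\frac{V(a)}{a^2}+\bar\Pi(a)+\frac{|\mu(a)|}a .$$
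The quantity $1/Q$ is the time scale on which $X$ leaves $D$.

**Theorem 1.1.** *There are absolute constants $C$ and $N_0$ such that, for every $X$, $a$, $q$, $T$ and every $N\ge N_0$,*
$$\|G^{q,T}f-G_h^{q,T}f\|_*\le \frac{C\|f\|_{BV}}{Q+q+1/T}\;h\Big(1+\log\frac rh\Big),$$
$$\|H^q\varphi-H_h^q\varphi\|_*\le C\|\varphi\|_3\;h\Big(1+\log\frac rh\Big).$$

Recall that $r/h\le N$. Better rates hold under the following conditions.

* **(F)** $\rho^2\bar\Pi(\rho)+\rho|\mu(\rho)|=O(V(\rho))$ as $\rho\downarrow0$. This is the centred Feller class at zero [16].
* **(D)** $X$ has bounded variation and non-zero drift.
* **(A)** For some $\alpha\in(1,2)$ and $C<\infty$, $\ 0<V(\rho')\le C(\rho'/\rho)^{2-\alpha}V(\rho)$ whenever $0<\rho\le\rho'\le1$.
* **(B)** Either (F) or (D) holds, $\Pi$ has a $C^2$ density on $\mathbb R\setminus\{0\}$, and $\Pi$ charges every neighbourhood of $0$.

**Theorem 1.2.** *Fix $X$, $a$, $q$ and a compact set $\mathcal K\subset D$, and let $h\downarrow0$.*

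1. *Under (F) or (D), both errors in Theorem 1.1 are $O(h)$.*
2. *Under (A) or (B), for $f,\varphi\in C_b^\infty(\mathbb R)$,*
$$\sup_{\mathcal K}|G^{q,\infty}f-G_h^{q,\infty}f|+\sup_{\mathcal K}|H^q\varphi-H^q_h\varphi|=O(h).$$
3. *Under (A), or under (B) and (F), there is $k$ such that, for $t>0$ and $\|f\|_{BV}<\infty$,*
$$\sup_{\mathcal K}|P_tf-P_{t,h}f|=O(h\log^k(1/h)).$$

**Remark 1.3.** (1) The logarithm in Theorem 1.1 cannot be removed, and the order $h$ in Theorem 1.2 cannot be improved. No bound in the supremum norm can hold for all processes. See Proposition 5.4.

(2) Condition (A) holds whenever $\sigma>0$, and also under Assumption 1.1 of [19]. It requires no smoothness of $\Pi$. For spectrally negative $X$ the chain (1.1) is skip-free upwards. Theorem 1.2(2) then gives the quotients $W^{(q)}(x)/W^{(q)}(a)$ of the classical scale functions at rate $h$, in place of $h^{2-\epsilon}$.

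(3) Condition (B) covers the normal inverse Gaussian and Meixner processes. It also covers variance gamma and finite variation CGMY processes with non-zero drift.

(4) Part 3 applies to double-barrier option prices, including those with discontinuous payoffs.

### 1.2. Overview of the literature

For general Lévy processes the two-sided exit problem can be expressed through one-sided passage laws [12]. Tractable formulae exist for special families, such as the meromorphic processes [14].

Mijatović and Pistorius [17] developed Markov chain approximations for barrier problems. They obtained an error bound linear in the mesh, up to a possible logarithm, under additional regularity assumptions, and left sharp rates as an open question. Sharp rates are known for transition densities of Lévy processes [18], for spectrally negative scale functions [19], and for diffusions. Zhang and Li [25] review the diffusion results and record the problem with jumps as open. Monotone difference schemes for fractional operators are analysed in [5, 10, 11], with rates that depend on the order of the operator. We know of no earlier rate for the exit problem that holds for all Lévy processes.

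The ingredients of (1.1) are familiar. They are moment matching and upwinding [13, 17], interpolation weights [11], and the replacement of small jumps by their variance [1]. What matters here is the choice of $r$, which makes the variances balance.

Recursion (1.2) is a probabilistic form of the Levinson recursion for Toeplitz matrices [2, 23, 24], with subtraction avoided as in [8]. We claim no novelty for it. Our contribution is the error analysis.

### 1.3. Organisation of the paper

Section 2 collects properties of the approximation, and Section 3 justifies (1.2). Section 4 uses path decompositions to reduce the error in $D$ to a quantity that involves no boundary. Section 5 estimates that quantity, proves both theorems and shows sharpness. Section 6 concludes.

## 2. Setting and general notation

### 2.1. General notation

Write $\mathsf Ee^{i\xi X_t}=e^{-t\Psi(\xi)}$ and let $L$ be the generator of $X$. The corresponding objects for $X^h$ are $\Psi^h$ and $L^h$. For a finite signed measure $\rho$, let $\hat\rho(\xi)=\int e^{i\xi z}\rho(dz)$ and let $\|\rho\|$ be its total variation. The running extrema of a process $Y$ are $\overline Y$ and $\underline Y$. Constants $c,C>0$ are absolute unless we say otherwise, and $\asymp$ means comparability up to such constants.

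We use Pruitt's estimates [22], [4, Ch. 5]. For a Lévy process $Y\not\equiv0$, with $Q_Y$ defined as $Q$ was for $X$,
$$Q_Y\asymp\sup_{|\xi|\le1/a}|\Psi_Y(\xi)|,\quad \mathsf P\Big(\sup_{s\le t}|Y_s|\ge \frac a6\Big)\le CtQ_Y,\quad \mathsf E\inf\{t:|Y_t|\ge a\}\le \frac C{Q_Y}.\tag{2.1}$$

### 2.2. The approximation

The measure $\Pi_0$ is carried by $\{|y|\le r\}$, and $\Pi_1$ by $\{|y|\ge r\}$. Put
$$\lambda=\Pi_1(\mathbb R),\qquad J(\xi)=\int(1-\cos\xi y)\,\Pi_1(dy).$$
Then $\eta\le h^2\lambda/4$ and $J\le|\Psi|$. Taking the imaginary part of $\Psi$ and using the Cauchy–Schwarz inequality gives
$$|b\xi|\le|\Psi(\xi)|+\tfrac12v\xi^2+\sqrt{2\lambda J(\xi)}.\tag{2.2}$$

**Lemma 2.1.** *Let $N\ge8$. There is a signed measure $\kappa$ with $\|\kappa\|\le m$ such that*
$$(L^h-L)\varphi(x)=\int\varphi''(x+z)\,\kappa(dz),\qquad\varphi\in C^2_b.$$
*In particular $\Psi^h-\Psi=\xi^2\hat\kappa$. Moreover:*

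1. *$\kappa=\kappa_*+\int\kappa_y\,\Pi_1(dy)$. The measure $\kappa_y$ has mass zero, is carried by $\{0\}\cup[y-h,y+h]$, and satisfies $\|\kappa_y\|\le\eta(y)$. The measure $\kappa_*$ is carried by $[-r,r]$, satisfies $\|\kappa_*\|\le m$, and has mass zero except in Case III.*
2. *$rm\le2ha^2Q$.*
3. *$\|(L^h-L)\varphi\|_\infty\le ChaQ\,(\|\varphi''\|_\infty+a\|\varphi'''\|_\infty)$.*
4. *On $\{|z|\ge a/4\}$, $\kappa$ has a density bounded by $ChQ$.*
5. *$\operatorname{Re}\Psi^h(\xi)\ge m(1-\cos h\xi)/h^2$ for all $\xi$.*

*Proof.* By Taylor's formula, the part of $L$ that does not involve $\Pi_1$ is $b\varphi'+\int\varphi''(\cdot+z)\kappa^-(dz)$. Here $\kappa^-\ge0$ has mass $v/2$ and is carried by $[-r,r]$. At $z\neq0$ it has a density of at most $v/|z|$.

The nearest-neighbour term of (1.1) has the same form, with the same $b$ and a measure $\kappa^+\ge0$ of mass $(m-\eta)/2$ on $[-h,h]$.

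The linear interpolant of $\varphi$ at $y$ exceeds $\varphi(y)$ by $\int\varphi''\,d\kappa_y^+$. The density of $\kappa_y^+$ is a tent on the cell containing $y$, of height at most $h$ and area $\eta(y)/2$. Put
$$\kappa_y=\kappa_y^+-\tfrac12\eta(y)\delta_0,\qquad \kappa_*=\kappa^++\tfrac12\eta\,\delta_0-\kappa^-.$$
This proves the first assertion and (1).

For (2), in Case I we have $rm=hV(h)\le ha^2Q$. Otherwise $m=\eta+h|b|$, and
$$r\eta\le hr^2\lambda\le ha^2Q,\qquad r|b|\le a|\mu(a)|+V(a)\le a^2Q.$$

For (3), $\kappa_*$ contributes at most $rm\|\varphi'''\|_\infty$, or $(rm/a)\|\varphi''\|_\infty$ in Case III. The measure $\kappa_y$ contributes at most $Ch^2(1\wedge|y|/a)(\|\varphi''\|_\infty+a\|\varphi'''\|_\infty)$. Since $h\le|y|\wedge a$, we have $h^2(1\wedge|y|/a)\le ha(1\wedge y^2/a^2)$. Integrate against $\Pi_1$ and use (2).

For (4), the tents contribute at most $h\,\Pi(|y|\ge a/8)\le ChQ$. The measure $\kappa^-$ contributes only if $r\ge a/4$, and then $v\le m\le8haQ$ by (2).

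For (5), let $z$ be the characteristic function of a rounded jump $y$. Then
$$1-\operatorname{Re}z\ge\tfrac12(1-|z|^2)=\eta(y)(1-\cos h\xi)/h^2.$$
The nearest-neighbour jumps supply the remaining $(m-\eta)(1-\cos h\xi)/h^2$. ∎

## 3. Lévy chains and their scale functions

Consider a non-constant chain on $\mathbb Z$ with jump rates $c_k$, killed at rate $q$. Let $g_n$ be its Green matrix on $\{0,\dots,n\}$. Let $W_n^+(i)$ be the probability that, started at $i$, it reaches $n$ before it leaves this set or is killed. Define $W_n^-$ in the same way for the rates $c_{-k}$, and put $d_n=1/g_n(n,n)$.

**Proposition 3.1.** *These quantities satisfy (1.2), and*
$$g_{N-1}(i,j)=\sum_{n=i\vee j}^{N-1}\frac{W_n^+(i)W_n^-(j)}{d_n}.\tag{3.1}$$

*Proof.* As the inverse of a Toeplitz matrix, $g_n$ satisfies $g_n(i,j)=g_n(n-j,n-i)$. With the strong Markov property this gives
$$g_n(0,j)=W_n^+(n-j)/d_n,\qquad g_n(n,j)=W_n^-(j)/d_n.$$

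The chain started at $0$ eventually leaves the set or is killed. Hence
$$\sum_jg_n(0,j)\Big(q+\sum_{k>n-j}c_k+\sum_{k<-j}c_k\Big)=1,$$
which is the formula for $d_n$. Likewise $W_{n+1}^+(0)=\sum_jg_n(0,j)c_{n+1-j}=\beta_n^+$.

A path from $i$ to $n+1$ either avoids $0$ or visits $0$ first. This is the recursion for $W^+_{n+1}$, and the one for $W^-_{n+1}$ follows by reflection.

Finally $g_n(i,j)=g_{n-1}(i,j)+W_n^+(i)g_n(n,j)$, with $g_{n-1}$ extended by zero. Summing gives (3.1). ∎

On cell $i$ we have $G_h^{q,\infty}f=\sum_jg_{N-1}(i,j)f_j$, where $f_j$ is the average of $f$ over cell $j$. The same formula gives $H_h^q\varphi$ when $f_j=\sum_{k:\,j+k\notin\{0,\dots,N-1\}}c_k\varphi_{j+k}$, where $\varphi_j$ are the cell averages of $\varphi$. Summing over $j$ first in (3.1) yields all $N$ values in $O(N^2)$ operations.

## 4. Perturbation of the exit problem

Fix $T<\infty$, functions $f,g\in C_c^\infty(D)$ with $\|f\|_{BV},\|g\|_{BV}\le1$, and $0<\varepsilon\le haQ$. For $\theta\in[0,1]$ let $Y^\theta$ be the Lévy process with exponent
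$$\Psi_\theta=(1-\theta)\Psi+\theta\Psi^h+\varepsilon\xi^2 .$$
The Brownian term is a regularisation, and no constant will depend on $\varepsilon$.

By Lemma 2.1(3), $|\Psi_\theta-\Psi|\le CQ/N$ on $|\xi|\le1/a$. By (2.1) we can therefore fix an absolute $N_0\ge 8$ such that $Q_{Y^\theta}\asymp Q_{X^h}\asymp Q$ for $N\ge N_0$. Put
$$p=Q+\frac1T,\qquad U_\theta=\int_0^\infty e^{-pt}\,\mathsf P(Y^\theta_t\in\cdot)\,dt.$$
Let $\Phi(\theta)$ be $\int g\,G^{0,T}f\,dx$, computed for $Y^\theta$.

**Proposition 4.1.** *The function $\Phi$ is continuously differentiable, and*
$$|\Phi'(\theta)|\le Cp^{-1}\big(\|\kappa*U_\theta\|_\infty+h\big).$$

The error pairs a forward solution with a backward solution, and both can be very singular at the boundary. Their singularities are the two Wiener–Hopf factors. The proof recombines these into the potential measure, so that neither has to be estimated separately.

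*Proof.* Write $Y=Y^\theta$ and $Z=-Y$. Let $u_t$ be the semigroup of $Y$ killed outside $D$, applied to $f$. Let $\tilde u_s$ be that of $Z$, applied to $g$. Extend both by zero.

*Step 1: the derivative.* The killed semigroup is associated with the restriction of the Dirichlet form of $Y$ to $H^1_0(D)$ [21, §3.5]. For fixed $\varepsilon$ these forms are bounded and coercive on $H_0^1(D)$, uniformly in $\theta$. They are affine in $\theta$, with derivative $\iint u'(x+z)w'(x)\,\kappa(dz)\,dx$.

By the energy estimate, $u$ and $\tilde u$ depend continuously on $\theta$ in $L^2(0,T;H_0^1)$. Duhamel's formula therefore gives
$$\Phi'(\theta)=-\iint_{s+t\le T}ds\,dt\iint u_t'(x+z)\,\tilde u_s'(x)\,\kappa(dz)\,dx .$$

Let $k$ be the convolution of $\kappa$ with a smooth probability density of small support. Since $u',\tilde u'\in L^2$, it suffices to bound
$$\iint_{s+t\le T}ds\,dt\iint k(y-x)\,u_t'(y)\,\tilde u_s'(x)\,dx\,dy\tag{4.1}$$
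uniformly over such $k$. Put $M=\|\kappa*U_\theta\|_\infty$. Then $\|k*U_\theta\|_\infty\le M$, and $|k(z)|\le ChQ$ for $|z|\ge a/3$ by Lemma 2.1(4).

The function $k*U_\theta$ is the $p$-resolvent of $Z$ applied to $k$. For bounded stopping times $S\le S'$ and an $\mathcal F_S$-measurable $z$, Dynkin's formula gives
$$\Big|\mathsf E\Big[\int_S^{S'}k(z+Z_t)\,dt\,\Big|\,\mathcal F_S\Big]\Big|\le M\big(2+p\,\mathsf E[S'-S\mid\mathcal F_S]\big).\tag{4.2}$$
Let $R_t=\overline Z_t-\underline Z_t$ and $\zeta=\inf\{t:R_t\ge a\}$. By (2.1),
$$\mathsf E\zeta\le C/Q,\qquad \mathsf E(\zeta\wedge T)\le C/p.\tag{4.3}$$

*Step 2: decomposition of the gradient.* For almost every $x$,
$$u_t(x)=\mathsf E\big[f(x+Y_t);\,-\underline Y_t<x<a-\overline Y_t\big].\tag{4.4}$$
Differentiate in $x$ path by path, and reverse time at $t$. For bounded continuous $\psi$ this gives
$$\begin{aligned}\int\psi\,u_t'\,dy={}&\mathsf E\big[f(-\underline Z_t)\,\psi(Z_t-\underline Z_t);R_t<a\big]\\&-\mathsf E\big[f(a-\overline Z_t)\,\psi(a+Z_t-\overline Z_t);R_t<a\big]\\&+\int_Df'(z)\,\mathsf E\big[\psi(z+Z_t);-\underline Z_t<z<a-\overline Z_t\big]dz.\end{aligned}\tag{4.5}$$

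Since $Z$ has a Gaussian part, its infimum on $[0,t]$ is almost surely attained at a unique time $\varsigma_t$, and $Z$ is continuous there. Let $\Theta_t=\sup_{[\varsigma_t,t]}Z-\underline Z_t$ be the height reached by the current excursion above the infimum.

Let $\Gamma_t^0$ be the measure defined by the first term of (4.5), restricted to the event $\{\Theta_t\le a/3\}$. Define $\Gamma_t^a$ symmetrically from the second term, and write
$$u_t'(y)\,dy=\Gamma_t^0+\Gamma_t^a+\Gamma_t^*.$$
Then $\Gamma^0_t$ is carried by $[0,a/3]$ and $\Gamma_t^a$ by $[2a/3,a]$. Each of the three measures has total variation at most $C\mathsf P(R_t<a)$. By (4.3), this has integral at most $C/p$ over $[0,T]$.

Decompose $\tilde u_s'$ in the same way, with $Y$ and $g$ in place of $Z$ and $f$.

*Step 3: terms containing $\Gamma^*$ or $\tilde\Gamma^*$.* We claim that
$$\Big|\int_0^{T'}dt\int k(y-x)\,\Gamma_t^*(dy)\Big|\le CM,\qquad x\in\mathbb R,\ T'\le T.\tag{4.6}$$
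For the third term of (4.5), this follows from (4.2) and (4.3).

For the remaining part of the first term, put $S_0'=0$ and
$$S_i=\inf\{t>S'_{i-1}:Z_t-\underline Z_t>a/3\},\qquad S_i'=\inf\{t>S_i:Z_t<\underline Z_{S_i}\}.$$
Up to a null set, $\{t:\Theta_t>a/3\}$ is the union of the intervals $[S_i,S_i')$. On each of them $\underline Z$ is constant. Apply (4.2) to each interval, truncated at $\zeta\wedge T'$. The sum is at most $CM\big(1+\sum_i\mathsf P(S_i<\zeta)\big)$.

At time $S_i'$ the process is at its infimum. So by (2.1), $S_{i+1}-S_i'\ge c/Q$ with conditional probability at least $1/2$. Hence
$$\frac c{2Q}\sum_{i\ge0}\mathsf P(S_i'<\zeta)\le\mathsf E\zeta+\frac cQ,$$
and $\sum_i\mathsf P(S_i<\zeta)\le C$. The upper boundary is symmetric, which proves (4.6).

The analogue for $\tilde\Gamma^*$, integrated in $s$ and $x$ with $y$ fixed, also holds. There $x$ moves as $Y$, so $y-x$ again moves as $Z$. Thus all terms of (4.1) that contain a starred measure contribute at most $CM/p$.

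*Step 4: opposite boundaries.* In the pairings of $\Gamma^0$ with $\tilde\Gamma^a$ and of $\Gamma^a$ with $\tilde\Gamma^0$ we have $|y-x|\ge a/3$. They contribute at most $ChQ/p^2\le Ch/p$.

*Step 5: the same boundary.* Let $\mathbf e$ be an independent exponential time of rate $p$, and let $\varsigma=\varsigma_{\mathbf e}$. The path of $Z$ up to $\varsigma$ is independent of the path of its increments from $\varsigma$ to $\mathbf e$ [3, Lemma VI.6]. Therefore $p\,dt\,\Gamma_t^0(dy)$ is the convolution in time of
$$\nu_1(dt)=e^{pt}\,\mathsf E[f(-\underline Z_{\mathbf e});\,R_\varsigma<a,\ \varsigma\in dt]$$
and
$$\nu_2(dt,dy)=e^{pt}\,\mathsf P(\Theta_{\mathbf e}\le a/3,\ \mathbf e-\varsigma\in dt,\ Z_{\mathbf e}-\underline Z_{\mathbf e}\in dy).$$
Since $\mathsf P(\varsigma>t,\,R_\varsigma<a)\le e^{-pt}\,\mathsf P(R_t<a)$,
$$|\nu_1|([0,T])\le1+p\int_0^T\mathsf P(R_t<a)\,dt\le C.$$

Define $\tilde\nu_1$ and $\tilde\nu_2$ in the same way from $Y$ and $g$. Time reversal at $\mathbf e$ gives
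$$\tilde\nu_2(ds,dx)=e^{ps}\,\mathsf P(R_\varsigma\le a/3,\ \varsigma\in ds,\ -\underline Z_{\mathbf e}\in dx).$$
Now use the independence a second time, together with $R_{\mathbf e}=R_\varsigma\vee\Theta_{\mathbf e}$. The image of $\nu_2\otimes\tilde\nu_2$ under $(t,y,s,x)\mapsto(t+s,y-x)$ is exactly
$$p\,dt\,\mathsf P(Z_t\in dz,\ R_t\le a/3).$$
So the pairing of $\Gamma^0$ with $\tilde\Gamma^0$ equals
$$\frac1p\iint\nu_1(dt_1)\,\tilde\nu_1(dt_2)\;\mathsf E\int_0^{(T-t_1-t_2)^+}k(Z_t)\,1_{\{R_t\le a/3\}}\,dt .$$
By (4.2) and (4.3) its modulus is at most $CM/p$. The upper boundary follows by reflection. ∎

## 5. Rates of convergence

By Proposition 4.1, Theorem 1.1 will follow from the next estimate.

**Proposition 5.1.** $\displaystyle\int_0^1\|\kappa*U_\theta\|_\infty\,d\theta\le Ch\big(1+\log(r/h)\big)$.

Both sides scale as a length, so in Subsections 5.1 and 5.2 we take $h=1$. We may assume $m>0$. Put $A_\theta=p+\Psi_\theta=1/\hat U_\theta$. Let $\phi(x)=(1-|x|)^+$, so that $\hat\phi(\xi)=2(1-\cos\xi)/\xi^2$. We treat $\kappa-\kappa*\phi$ and $\kappa*\phi$ separately.

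### 5.1. Coercivity and high frequencies

Lemma 2.1 gives
$$|A_\theta|\ge\theta m(1-\cos\xi),\qquad |A_\theta|\ge|\Psi|-\theta m\xi^2 .$$
Multiply the first inequality by $\xi^2$, multiply the second by $1-\cos\xi$, and add. We obtain
$$|A_\theta|\ge\tfrac13\hat\phi\,|\Psi|\ \text{ on }\mathbb R,\qquad |A_\theta|\ge c\big(|\Psi|+\theta m\xi^2\big)\ \text{ on }[-1,1].\tag{5.1}$$

The exponent $\Psi$ may have zeros, but it is seldom small. The next argument is in the spirit of Halász [9].

**Lemma 5.2.** *On every interval $I$ of length one, $\int_I\log^+(m/|\Psi|)\,d\xi\le C$.*

*Proof.* Let $s=\sup_{[0,1]}|\Psi|^{1/2}$. Averaging $\operatorname{Re}\Psi$ over $[0,1]$ gives $s^2\ge c(V(1)+\lambda)$. In Case I, $m=V(1)$. Otherwise $v\le m=\eta+|b|$, and (2.2) at $\xi=1$ gives $m/2\le|\Psi(1)|+3\lambda$. In all cases $s^2\ge cm$.

The function $|\Psi|^{1/2}$ is continuous, even and subadditive. For $\delta>0$ let $E=\{\xi\in I:|\Psi(\xi)|^{1/2}\le\delta s\}$. For each integer $0\le j\le1/(3\delta)$ choose $\xi_j\in[0,1]$ with $|\Psi(\xi_j)|^{1/2}=3j\delta s$.

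On $E+\xi_j$ the function $|\Psi|^{1/2}$ is within $\delta s$ of $3j\delta s$. These translates are therefore disjoint, and they lie in an interval of length two. So $|E|\le6\delta$, and the lemma follows. ∎

Put
$$\ell(\xi)=\log\Big(e+\frac{m(1+\xi^2)}{\hat\phi(\xi)|\Psi(\xi)|}\Big).$$
Lemma 5.2 gives $\int\ell(\xi)(1+\xi^2)^{-1}d\xi\le C$.

If $\theta_0$ minimises $|A_\theta(\xi)|$ over $[0,1]$, then $|A_\theta|^2\ge|A_{\theta_0}|^2+(\theta-\theta_0)^2|A_1-A_0|^2$. We also have $|A_1-A_0|\le m\xi^2$ and $|A_\theta|\ge\theta m(1-\cos\xi)$. Together with (5.1), these bounds give
$$\int_0^1\frac{|A_1-A_0|+m(1-\cos\xi)}{|A_\theta|}\,d\theta\le C\ell(\xi).$$
Since $|(1-\hat\phi)\hat\kappa|\le C|A_1-A_0|/(1+\xi^2)$, Fourier inversion yields
$$\int_0^1\|(\kappa-\kappa*\phi)*U_\theta\|_\infty\,d\theta+\int_0^1\!\!\int_{|\xi|\ge1}\frac{m\hat\phi}{|A_\theta|}\,d\xi\,d\theta\le C.\tag{5.2}$$

### 5.2. Low frequencies

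For a measure of mass zero, the maximum principle gains one more factor of cancellation than Fourier inversion alone.

**Lemma 5.3.** *Let $\rho$ have mass zero and be carried by a compact set $K$. With $K'=K-K+[-2,2]$,*
$$\|\rho*\phi*U_\theta\|_\infty\le\|\rho\|\int\sup_{z\in K'}|1-e^{i\xi z}|^2\,\frac{\hat\phi(\xi)}{|A_\theta(\xi)|}\,d\xi.$$

*Proof.* Let $w=\rho*\phi*U_\theta$ and $K_1=K+[-1,1]$. By the strong Markov property at the entrance time of $K_1$, each value of $w$ is the integral of $w|_{K_1}$ against a subprobability measure.

Since $\int w=0$, it follows that $\min_{K_1}w\le0\le\max_{K_1}w$. Hence $\|w\|_\infty$ is at most the oscillation of $w$ on $K_1$. Estimate that oscillation by Fourier inversion, using $|\hat\rho(\xi)|\le\|\rho\|\sup_{z\in K-K}|1-e^{i\xi z}|$. ∎

*Proof of Proposition 5.1.* Apply Lemma 5.3 to the pieces in Lemma 2.1(1). For $\kappa_y$ the supremum is at most $C(1-\cos\xi y+1\wedge\xi^2)$. For $\kappa_*$ in Cases I and II it is at most $C(1\wedge r^2\xi^2)$.

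In Case III, bound the contribution of $\kappa_*$ by direct inversion. The range $|\xi|\le1/r$ then contributes at most $2m/(rp)\le4$, by Lemma 2.1(2) and $r=a$. Thus in all cases
$$\|\kappa*\phi*U_\theta\|_\infty\le C+C\int\frac{J\wedge m+m(1\wedge r^2\xi^2)}{|A_\theta|}\,\hat\phi\,d\xi .$$
The range $|\xi|\ge1$ is covered by (5.2), and $J\le C|A_\theta|$ on $[-1,1]$. By (5.1) it remains to show that
$$\int_0^1\frac{m(1\wedge r^2\xi^2)}{|\Psi|+\theta m\xi^2}\,d\xi\le C\theta^{-1/2}(1+\log r).\tag{5.3}$$
In Case I this is clear, because $r=1$ and $\operatorname{Re}\Psi\ge cm\xi^2$ on $[0,1]$.

In the other cases $v\le m=\eta+|b|$. We claim that on $(0,1]$
$$|\Psi|+\theta m\xi^2\ge c\min\big(m\xi,\ J+\theta m^2\xi^2/\lambda\big),\tag{5.4}$$
where the second entry is $\infty$ if $\lambda=0$. If $m\le\lambda$, this follows from $J\le|\Psi|$. If $m>\lambda$, then $|b|\ge3m/4$, and (2.2) gives $m\xi/4\le|\Psi|+\sqrt{2\lambda|\Psi|}$. So $|\Psi|\ge c\min(m\xi,m^2\xi^2/\lambda)$, and (5.4) follows again.

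The first entry of the minimum contributes at most $C(1+\log r)$ to (5.3). For the second, apply Jensen's inequality to the probability measure $\Pi_1/\lambda$, as in Esseen [7]. With $\beta=\sqrt\theta\,m/\lambda$, the contribution is at most
$$C\theta^{-1/2}\sup_{y\ge r}\int_0^1\frac{\beta\,(1\wedge r^2\xi^2)}{1-\cos\xi y+\beta^2\xi^2}\,d\xi .$$

On $[0,\pi/y]$ the denominator is at least $c\beta y\xi^2$, so this range contributes at most $C$.

For $j\ge1$ let $\xi_j=2\pi j/y$. On $|\xi-\xi_j|\le\pi/y$ the denominator is at least $c\big(y^2(\xi-\xi_j)^2+\beta^2\xi_j^2\big)$. This range contributes at most $Cj^{-1}(1\wedge r^2j^2/y^2)$. The sum over $1\le j\le y$ is at most $C(1+\log r)$, which proves (5.3). ∎

### 5.3. Integrated rates

*Proof of Theorem 1.1.* Propositions 4.1 and 5.1 give
$$|\Phi(1)-\Phi(0)|\le Cp^{-1}h\big(1+\log(r/h)\big).$$
By (4.4), $\Phi$ is the expectation of a bounded path functional that is continuous in the uniform norm. So we may let $\varepsilon\downarrow0$. Approximation in $L^1$, with bounded variation norms, extends the estimate to $g=1_I$ and to every $f$ of bounded variation.

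Discounting amounts to replacing $T$ by its minimum with an independent exponential time of rate $q$. The mean of $1/p$ is then at most $\min(1/Q,1/q,T)$. The case $T=\infty$ follows by dominated convergence.

Finally, averaging over cells changes an integral over $I$ by at most $4h$ times the supremum of the integrand. By (2.1), that supremum is at most $C\|f\|_{BV}/(Q+q+1/T)$. This proves the first bound.

For the second, Dynkin's formula gives
$$H^q\varphi=\varphi+G^{q,\infty}(L-q)\varphi,\tag{5.5}$$
and likewise for $X^h$. We have $\|(L-q)\varphi\|_{BV}\le C(Q+q)\|\varphi\|_3$. By Lemma 2.1(3) and (2.1), replacing $L^h\varphi$ by $L\varphi$ in the formula for $X^h$ changes it by at most $C\|\varphi\|_3h/a$, uniformly on $D$. Now apply the first bound. ∎

From here to the end of Subsection 5.4, constants may depend on all the data, but not on $h$ or $\xi$.

*Proof of Theorem 1.2(1).* Under (F), for a large constant $K$ and all small $h$,
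$$h^2\bar\Pi(Kh)+h|\mu(Kh)|\le V(Kh).$$
So the construction stops with $r\le Kh$, and Theorem 1.1 gives the claim.

Under (D), $V(h)$ and $h^2\bar\Pi(h)$ are $O(h)$ and $b$ is bounded, so $m=O(h)$. We replace Subsection 5.2 by the following argument. Let $\phi_h=h^{-1}\phi(\cdot/h)$ and $w=\phi_h*U_\theta\ge0$. Since $w(x)\le w(x)+w(-x)$,
$$\|\kappa*\phi_h*U_\theta\|_\infty\le m\|w\|_\infty\le m\int\hat\phi(h\xi)\operatorname{Re}\frac1{A_\theta}\,d\xi .$$
By (5.2), the range $|\xi|\ge1/h$ contributes $O(h)$ after integration in $\theta$.

The drift is non-zero, so $|\Psi(\xi)|\asymp|\xi|$ at infinity. On $|\xi|\le1/h$, (5.1) therefore gives
$$|A_\theta|\ge c(p+|\xi|),\qquad\text{while}\qquad\operatorname{Re}A_\theta\le p+\operatorname{Re}\Psi+Ch\xi^2.$$
Bounded variation implies $\int\operatorname{Re}\Psi\,(1+\xi^2)^{-1}d\xi<\infty$, a fact also used in [19]. So this range contributes $O(m)=O(h)$. ∎

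### 5.4. Pointwise rates

We now pass from a weak norm to an interior pointwise estimate. This strategy comes from the interior estimates for Galerkin methods [20].

*Proof of Theorem 1.2(2) and (3).*

*Step 1: scaling.* Summing over dyadic shells shows that (A) implies (F). Conversely, under (F) the function $\tilde V=V+\rho^2\bar\Pi$ satisfies
$$\rho\tilde V'=2\rho^2\bar\Pi\le(2-\alpha)\tilde V\quad\text{a.e. on }(0,1]$$
for some $\alpha\in(0,1)$. So the inequality in (A) holds with this smaller $\alpha$.

Write $\langle\xi\rangle=1+|\xi|$. Under (F), put
$$\Omega(\xi)=1+\sigma^2\xi^2+\int(1\wedge\xi^2y^2)\,\Pi(dy),\qquad\gamma=\alpha\wedge1,$$
with $\alpha>1$ if (A) holds. Then $\Omega\asymp1+\operatorname{Re}\Psi$, and $\Omega\asymp\xi^2V(1/|\xi|)\ge c|\xi|^\alpha$ for $|\xi|\ge1$. Also $r\le Ch$ and $m\le CV(h)$.

Under (D), put $\Omega=\langle\xi\rangle$ and $\gamma=1$. Here $v\le m=O(h)$, so (B) forces $r\to0$.

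In both cases $\Omega\asymp1+|\Psi|$ and $\Omega(\xi+\xi')\le C\langle\xi'\rangle^2\Omega(\xi)$.

Under (A), put $\nu=0$ and $n=2$. Otherwise put $\nu=2$ and choose $n\ge4/\gamma$. Then
$$n\gamma\ge2+\nu,\qquad\int\frac{d\xi}{\langle\xi\rangle^{\nu}\,\Omega(\xi)}<\infty.\tag{5.6}$$

*Step 2: symbols.* Fix $\delta<1/4$ so small that $\mathcal K$ is at distance more than $20n\delta$ from $D^c$. Let $0\le\omega\le1$ be smooth, equal to one on $2\delta\le|y|\le2a$, and supported in $\delta\le|y|\le3a$. Put $F^0=\omega\Pi$, and let $F^h$ be its random rounding. The superscript $h=0$ refers to $X$ itself.

Identify a measure $B$ with the operator $u\mapsto\int u(\cdot+y)B(dy)$. For functions vanishing outside $D$, and for small $h\ge0$, we have in $D$
$$L^h=L_0^h+F^h-\lambda_0.$$
Here $\lambda_0$ is a constant independent of $h$, and $L_0^h$ is a Lévy generator with jumps of size at most $3\delta$. Let $A^h$ be the symbol of $1-L_0^h$. We claim that for $|\xi|\le\pi/h$,
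$$\begin{gathered}|A^h|\asymp\Omega,\qquad|A^h-A^0|\le Ch\langle\xi\rangle\Omega,\qquad|(A^h)'|\le C\Omega\langle\xi\rangle^{-\gamma},\\ |\hat F^h|\le C\langle\xi\rangle^{-\nu},\qquad|\hat F^h-\hat F^0|\le Ch\langle\xi\rangle^{1-\nu}.\end{gathered}\tag{5.7}$$

On this range Lemma 2.1(5) gives
$$|\Psi^h-\Psi|\le m\xi^2\le C\operatorname{Re}\Psi^h.\tag{5.8}$$
As $A^h-\Psi^h$ is bounded and $|A^h|\ge1$, it follows that $|A^h|\ge c\Omega$.

Under (D), $|A^h-A^0|\le2m\xi^2$. Under (F), we have $|\hat\kappa_*|\le mr|\xi|$ and $m\xi^2\le C\Omega$, while
$$\xi^2|\hat\kappa_y|\le Ch^2\xi^2(1\wedge|\xi y|)\le Ch|\xi|(1\wedge\xi^2y^2).$$
This proves the second estimate, and with it the first.

The value $(A^h)'(0)$ does not depend on $h$, and rounding at most doubles a jump. Hence, reading $m=\sigma^2$ when $h=0$,
$$|(A^h)'|\le C+m|\xi|+C\int_{|y|\le2\delta}|y|(1\wedge|\xi y|)\,\Pi(dy).$$
Under (D) this is bounded. Under (F), for $|\xi|\ge1$, it is at most
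$$C|\xi|\sum_{1\le2^j\le|\xi|}2^{-j}V(2^j/|\xi|)\le C\Omega|\xi|^{-\gamma}.$$

Finally, $|\hat F^0|\le C\langle\xi\rangle^{-\nu}$ by assumption. Poisson summation gives
$$\hat F^h(\xi)=\sum_k\hat\phi(h\xi+2\pi k)\,\hat F^0(\xi+2\pi k/h).$$
The weights sum to one and $1-\hat\phi(h\xi)\le h^2\xi^2$. This completes the proof of (5.7).

*Step 3: a local inverse.* Take $\chi\in C_c^\infty(-\delta,\delta)$ with $\chi(0)=1$. Let $E^h$ be $\chi$ times the $1$-potential measure of $L_0^h$. Then $\hat E^h$ is the convolution of $1/A^h$ with a fixed Schwartz function of integral one. By (5.7) and the periodicity of $A^h$,
$$|\hat E^h-1/A^h|+|(\hat E^h)'|\le C\Omega^{-1}\langle\xi\rangle^{-\gamma},\qquad|\xi|\le\pi/h.\tag{5.9}$$
So $K^h=1-E^h(1-L_0^h)$ has symbol $O(\langle\xi\rangle^{-\gamma})$ on this range, and its kernel is supported in $[-4\delta,4\delta]$.

Put $\mathcal B=1-\lambda_0-q$, and define
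$$\mathcal M=K^h+E^h\mathcal B,\qquad\mathcal S^h=\sum_{j<n}\mathcal M^jE^h,\qquad\mathcal R^h=\mathcal M^n+\mathcal S^hF^h.$$
Suppose that $(1-L_0^h)z=\mathcal Bz+F^hz+\varrho$ on an interval, in the sense of distributions. Applying $E^h$ and iterating gives
$$z=\mathcal R^hz+\mathcal S^h\varrho\tag{5.10}$$
on that interval shortened by $4n\delta$ at each end. On $|\xi|\le\pi/h$ the symbol of $\mathcal S^h$ is $O(1/\Omega)$, and that of $\mathcal R^h$ is $O(\langle\xi\rangle^{-\nu}/\Omega)$.

For $h>0$ let $\operatorname{Av}z(x)=h^{-1}\int_x^{x+h}z$. We claim that, for bounded $w$ vanishing outside $D$,
$$\|\operatorname{Av}\mathcal R^hw\|_\infty\le C\|w\|_*.\tag{5.11}$$
For a lattice measure $B=\sum B_j\delta_{jh}$, put $\Delta_j=(B_j-B_{j-1})/h$. This sequence has symbol $\Delta(\xi)=(1-e^{ih\xi})\hat B(\xi)/h$. Summation by parts gives $\|\operatorname{Av}Bw\|_\infty\le\|w\|_*\sum|\Delta_j|$.

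If $B$ has bounded support and $\hat B=O(\langle\xi\rangle^{-2})$, Parseval's identity gives $\sum\Delta_j^2\le Ch$. There are $O(1/h)$ non-zero terms, so $\sum|\Delta_j|\le C$. This covers every term of $\mathcal R^h$ except $E^hF^h$ under (A).

For $B=E^h$ under (A), (5.9) gives $|\Delta'|\le C\langle\xi\rangle^{-\alpha}$. Since $\Delta'$ has integral zero over a period,
$$|jh\,\Delta_j|\le h\int_{-\pi/h}^{\pi/h}|\Delta'(\xi)|\,|e^{-ijh\xi}-1|\,d\xi\le Ch|jh|^{\alpha-1}.$$
As $\alpha>1$ and $\sum\Delta_j=0$, again $\sum|\Delta_j|\le C$. Convolution with the finite measure $F^h$ preserves this bound, and (5.11) follows.

*Step 4: proof of part 2.* By (5.5) it suffices to treat $u=G^{q,\infty}f$, extended by zero. We may take $f\in C_c^\infty(\mathbb R)$.

By (4.4) for $X$ and (2.1), $u$ agrees almost everywhere with a function of bounded variation. So $|\hat u|\le C/\langle\xi\rangle$. By duality and Dynkin's formula, $(q-L)u=f$ in $D$ as distributions. Thus (5.10) shows that $u=\bar u:=\mathcal R^0u+\mathcal S^0f$ almost everywhere on $(4n\delta,a-4n\delta)$, where
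$$|\hat{\bar u}|\le C\langle\xi\rangle^{-1-\nu}/\Omega .$$
By (5.6), $\bar u$ is Lipschitz.

The equality holds everywhere on that interval, because $u$ is continuous on $D$. Indeed, the resolvent of $X$ is absolutely continuous: under (F) there are transition densities, and under (D) we have $1/(1+\Psi)\in L^2$. So the averages of $u(x+X)$ at exponential times are continuous in $x$. They converge to $u$ locally uniformly in $D$ as the rate tends to infinity.

Let $u^h$ be the analogue of $u$ for $X^h$, before cell averaging, and put $w=u^h-u$. At distance more than $(4n+3)\delta$ from $D^c$, the function $w$ satisfies the equation preceding (5.10) with
$$\varrho=(L_0^h-L_0^0)\bar u+(F^h-F^0)u.$$
By (5.7) and periodicity,
$$|\hat\varrho(\xi+2\pi k/h)|\le\frac{Ch\langle\xi\rangle^{-\nu}}{1+|k|},\qquad|\xi|\le\pi/h,\ k\in\mathbb Z .$$
At the same point the symbol of $\operatorname{Av}$ is $O(1/(1+|k|))$. Hence $\|\operatorname{Av}\mathcal S^h\varrho\|_\infty\le Ch$ by (5.6).

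Part 1 gives $\|w\|_*\le Ch$. So (5.10) and (5.11) give $\operatorname{Av}w=O(h)$ near $\mathcal K$. Since $u$ is Lipschitz there, part 2 follows.

*Step 5: proof of part 3.* Under (F), (5.8) and periodicity give $|\Psi^h|\le C(1+\operatorname{Re}\Psi^h)$ on $\mathbb R$, uniformly in small $h\ge0$. So the operators $1-L^h+j1_{D^c}$, $j\in\mathbb N$, are sectorial on $L^2(\mathbb R)$ with a common angle.

Let $j\to\infty$, using the Feynman–Kac formula and Vitali's theorem. It follows that $u_t=P_tf$ and its analogue $u_t^h$ extend holomorphically to a fixed sector, with $L^2$ norms at most $e^{|t|}\|f\|_{L^2(D)}$.

Suppose $\Xi$ is holomorphic and bounded by one in a disc centred at $t$, and $|\Xi|\le\epsilon\le1/2$ on the real diameter. The two-constants theorem gives $|\Xi(z)|\le\epsilon^{1-C|\operatorname{Im}z|}$ near $t$. Cauchy's estimate on a circle of radius $c/\log(1/\epsilon)$ then gives
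$$|\Xi^{(j)}(t)|\le C_j\,\epsilon\log^j(1/\epsilon).$$

Put $w_t=u^h_t-u_t$. Apply this estimate to $\int_0^t\!\int_Iw_s\,dx\,ds$, which is $O(h)$ for real $t$ by part 1. Apply it also to $\hat u_t(\xi)$, which is $O(1/\langle\xi\rangle)$ by (4.4). We obtain
$$\|\partial_t^jw_t\|_*\le Ch\log^{j+1}(1/h),\qquad|\partial_t^j\hat u_t(\xi)|\le C\langle\xi\rangle^{-1}\log^j(2+|\xi|).$$

The function $u_t$ is continuous on $D$ because $X$ has transition densities. Now repeat Step 4 with $\mathcal B=1-\lambda_0-\partial_t$ and no source term $f$. The operators $\mathcal R^h$ and $\mathcal S^h$ become polynomials in $\partial_t$, of degrees $n$ and $n-1$. Their coefficients satisfy the bounds of Step 3. The only change in the conclusion is a factor $\log^{2n-1}(1/h)$. ∎

### 5.5. Sharpness

**Proposition 5.4.**

1. *For every large $N$ there are $X$ and $T$ such that $\|G^{0,T}1-G_h^{0,T}1\|_*\ge c\,h\log N/(Q+1/T)$.*
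2. *For Brownian motion, the probability of exit upwards has error of exact order $h$, both in $\|\cdot\|_*$ and locally uniformly.*
3. *For every large $N$ there is $X$ whose probability of exit upwards differs from every function constant on cells by at least $h/24$ in $\|\cdot\|_*$, and by at least $1/12$ somewhere in $[a/8,a/2]$.*

*Proof.* (1) Take $h=1$, so that $a=N$. Let $y$ be the largest element of $\mathbb N+\frac12$ with $y^4\le N$. Let $X$ jump by $\pm y$, each at rate $1/2$, and let $T=y^2$. Then $Q\le1/T$.

We are in Case II. The fraction $\vartheta$ of $\Pi$ moved to $\Pi_0$ satisfies $\vartheta y^2=(1-\vartheta)/4$, and there are no nearest-neighbour jumps. So $X^h$ is $X+\Sigma/2$ run at speed $1-\vartheta$, where $\Sigma$ adds an independent sign at each jump of $X$.

Conditional Jensen gives, for $s\ge1$,
$$\mathsf E|X_s+\Sigma_s/2|\ge\mathsf E|X_s|+\tfrac12\mathsf E[|\Sigma_s|;X_s=0]\ge\mathsf E|X_s|+c .$$
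Indeed, given $2j\ge2$ jumps, $\mathsf P(X_s=0)\asymp j^{-1/2}$ and $\mathsf E|\Sigma_s|\asymp j^{1/2}$.

Let $R$ and $R^h$ be the ranges of $X$ and $X^h$. Spitzer's formula states that $\mathsf ER_t=\int_0^t\mathsf E|X_s|\,ds/s$. For $t\le T$ the change of speed costs at most $2\vartheta y\sqrt t\le1/2$. Hence $\mathsf ER_t^h-\mathsf ER_t\ge c\log^+t-C$.

By Doob's inequality, $\mathsf E(R_t^h-a)^+\le\mathsf E(R_t^h)^2/a\le C$. Therefore
$$\int_D(G^{0,T}1-G^{0,T}_h1)\,dx=\int_0^T\big[\mathsf E(a-R_t)^+-\mathsf E(a-R_t^h)^+\big]dt\ge cT\log N .$$

(2) The exact probability is $x/a$, and the approximation on cell $j$ is $(j+1)/(N+1)$. Their difference has average $(N/2-j-\frac12)/(N(N+1))$ over that cell.

(3) Let $X$ jump by $\pm y$ at equal rates, where $a-y$ is the midpoint of a cell near $a/4$. The probability of exit upwards is $1/3$ on $(0,a-y)$ and $1/2$ on $(a-y,y)$. Compare a constant with these two values on the two halves of that cell. ∎

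## 6. Concluding remarks

(1) The proof of Theorem 1.1 uses the approximating process only through Lemma 2.1. That lemma also holds when the jumps of size at most $h$ are replaced by a Brownian motion of equal variance, with $r=h$, $m=V(h)$ and $\kappa_y=0$. So the Gaussian approximation of [1] satisfies both bounds of Theorem 1.1 with no logarithm, for every Lévy process. For earlier bounds on that approximation see [6].

(2) We have not determined whether some other chain attains order $h$ uniformly over all Lévy processes, or whether the logarithms in Theorem 1.2(3) are needed. For bounded variation processes with a non-smooth Lévy measure we obtain only integrated bounds, whereas [19] gives pointwise bounds when there are no positive jumps.

## References

1. S. Asmussen and J. Rosiński, Approximations of small jumps of Lévy processes with a view towards simulation, *J. Appl. Probab.* 38 (2001).
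2. G. Baxter, Polynomials defined by a difference system, *J. Math. Anal. Appl.* 2 (1961).
3. J. Bertoin, *Lévy Processes*, Cambridge University Press, 1996.
4. B. Böttcher, R. Schilling and J. Wang, *Lévy Matters III*, Springer, 2013.
5. I. Chowdhury and E. R. Jakobsen, Precise error bounds for numerical approximations of fractional HJB equations, arXiv:2308.16434.
6. E. H. A. Dia, Error bounds for small jumps of Lévy processes, arXiv:1009.4886.
7. C.-G. Esseen, On the Kolmogorov–Rogozin inequality for the concentration function, *Z. Wahrsch. Verw. Gebiete* 5 (1966).
8. W. Grassmann, M. Taksar and D. Heyman, Regenerative analysis and steady state distributions for Markov chains, *Oper. Res.* 33 (1985).
9. G. Halász, Estimates for the concentration function of combinatorial number theory and probability, *Period. Math. Hungar.* 8 (1977).
10. R. Han and S. Wu, A monotone discretization for integral fractional Laplacian on bounded Lipschitz domains: pointwise error estimates under Hölder regularity, arXiv:2109.09308.
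11. Y. Huang and A. Oberman, Numerical methods for the fractional Laplacian: a finite difference-quadrature approach, arXiv:1311.7691.
12. V. Kadankov, T. Kadankova, N. Veraverbeke and N. Kartashov, Two-sided exit problem for general Lévy processes. Theory and application, IAP Technical Report 0518 (2005).
13. H. Kushner and P. Dupuis, *Numerical Methods for Stochastic Control Problems in Continuous Time*, 2nd ed., Springer, 2001.
14. A. Kuznetsov, A. E. Kyprianou and J. C. Pardo, Meromorphic Lévy processes and their fluctuation identities, arXiv:1004.4671.
15. A. Kuznetsov, A. E. Kyprianou and V. Rivero, The theory of scale functions for spectrally negative Lévy processes, arXiv:1104.1280.
16. R. Maller and D. Mason, Small-time compactness and convergence behavior of deterministically and self-normalised Lévy processes, *Trans. Amer. Math. Soc.* 362 (2010).
17. A. Mijatović and M. Pistorius, Continuously monitored barrier options under Markov processes, arXiv:0908.4028.
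18. A. Mijatović, M. Vidmar and S. Jacka, Markov chain approximations for transition densities of Lévy processes, arXiv:1211.0476.
19. A. Mijatović, M. Vidmar and S. Jacka, Markov chain approximations to scale functions of Lévy processes, arXiv:1310.1737.
20. J. Nitsche and A. Schatz, Interior estimates for Ritz–Galerkin methods, *Math. Comp.* 28 (1974).
21. Y. Oshima, *Semi-Dirichlet Forms and Markov Processes*, De Gruyter, 2013.
22. W. Pruitt, The growth of random walks and Lévy processes, *Ann. Probab.* 9 (1981).
23. F. Spitzer and C. Stone, A class of Toeplitz forms and their application to probability theory, *Illinois J. Math.* 4 (1960).
24. W. Trench, An algorithm for the inversion of finite Toeplitz matrices, *J. Soc. Indust. Appl. Math.* 12 (1964).
25. G. Zhang and L. Li, A general approach for lookback option pricing under Markov models, arXiv:2112.00439.
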